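\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The number of disjoint long paths in a random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferber, Krivelevich, Sudakov, and Vieira asked for the probability that a random labelled tree on $t$ vertices contains $b$ disjoint paths of length $\ell$, where $b$ and $\ell$ may grow with $t$. We answer their question. We give an exact formula for all $t$, $\ell$ and $b$, and for long paths we determine the logarithmic asymptotics throughout the upper tail. The maximum number of such paths is asymptotically normal whenever $2\le\ell=o(\sqrt t)$. If also $\ell\to\infty$, it is $(\kappa+o(1))t/\ell^2$ with high probability, for an explicit constant $\kappa\approx9.152$. We also prove a conjecture of Ir\v si\v c, Portier, and Versteegen: the number of vertices that can be covered by disjoint paths of length at least $\ell$ is concentrated for all $\ell=o(\sqrt t)$. Finally, we obtain sharp asymptotics for both packing problems in the critical Erd\H{o}s--R\'enyi graph.
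\end{abstract}

\noindent{\bf AMS Subj.\ Class.\ (2020):} 05C80, 05C05, 05C70, 60C05

\section{Introduction}

Let $T_t$ be a uniformly random tree on the vertex set $[t]=\{1,\dots,t\}$, and let $G(n,p)$ be the Erd\H{o}s--R\'enyi random graph. An event holds \emph{with high probability} (\emph{whp}) if its probability tends to $1$. The \emph{length} of a path will be its number of vertices. For a graph $G$, let $\nu_\ell(G)$ be the largest number of vertex-disjoint paths of length at least $\ell$ in $G$, and let $\cov_\ell(G)$ be the largest number of vertices covered by a family of such paths.

Ferber, Krivelevich, Sudakov, and Vieira \cite{FKSV} were led to these parameters by the problem of finding a long path in $G(n,\frac{1+\eps}{n})$ with few adjacency queries. A cheap algorithm can be run many times to produce many disjoint paths, so an upper bound for path packings is a lower bound for queries. Since the graph consists mostly of random trees, they raised the following question.

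\begin{question}[\cite{FKSV}]\label{q}
For given $\ell=\ell(t)$ and $b=b(t)$, how likely is it that $\nu_\ell(T_t)\ge b$?
\end{question}

They gave an upper bound by counting all families of $b$ paths. Ir\v si\v c, Portier, and Versteegen \cite{IPV} showed that $\EE[\cov_\ell(T_t)]=\Theta(t/\ell)$ for $\ell\le c\sqrt t$, so that $\EE[\nu_\ell(T_t)]=\Theta(t/\ell^2)$. Their estimates also show that whp $\cov_{\delta/\eps}(G(n,\frac{1+\eps}{n}))=O(\eps^2\delta^{-2}n)$ for $\delta\le1$ and small $\eps$, which settles the order of magnitude in the query problem. Using Talagrand's inequality, they proved that $\cov_\ell(T_t)$ is concentrated when $\ell=o((t/\log t)^{1/3})$, and they conjectured that $\ell=o(\sqrt t)$ suffices.

We answer Question~\ref{q} and prove this conjecture. Our first result is the exact law of $\nu_\ell(T_t)$. Let $H_0=0$, $H_{j+1}(x)=xe^{H_j(x)}$ and $D_j=H_j-H_{j-1}$. For $\ell\ge2$, put $h=\lfloor\ell/2\rfloor$ and
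\begin{equation}\label{eq:defs}
U=H_h-\tfrac12H_{h-1}^2+\tfrac12D_h^2\,\mathbf 1_{\ell\text{ odd}},\qquad
F=xU',\qquad A=1+xF',\qquad M=xe^F-F.
\end{equation}

\begin{theorem}\label{thm:exact}
For all $t\ge1$, $\ell\ge2$ and $b\ge0$,
\[
\prob(\nu_\ell(T_t)=b)=\frac{t!}{t^t}\cdot\frac{t^b}{b!}\,[x^t]\,A(x)M(x)^b.
\]
\end{theorem}

The asymptotics for long paths are governed by the functions
\[
\psi(s)=32\theta^3\Big(\cot\theta+\frac{\cot^3\theta}{3}\Big)\quad\text{with }\theta=\sqrt{s/8},
\qquad\qquad m(s)=s+\frac{\psi'(s)^2}{2}.
\]
Both are analytic for $\operatorname{Re}s<8\pi^2$. On $(-\infty,8\pi^2)$, the function $\psi$ is strictly concave and is maximised at $\kappa=8\theta_0^2\approx9.152$, where $\theta_0\in(0,\pi)$ solves $\theta=\sin\theta\cos\theta\,(1+2\sin^2\theta)$.

\begin{theorem}\label{thm:clt}
There are numbers $\eta_\ell,v_\ell>0$ such that, whenever $2\le\ell=o(\sqrt t)$,
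\[
\frac{\nu_\ell(T_t)-\eta_\ell t}{\sqrt{v_\ell t}}\longrightarrow N(0,1)
\]
in distribution. As $\ell\to\infty$, we have $\ell^2\eta_\ell\to\kappa$ and $\ell^2v_\ell\to\kappa-\psi''(\kappa)^{-2}\approx0.985$.
\end{theorem}

Thus the event in Question~\ref{q} has a sharp threshold at $b=\eta_\ell t$, with a Gaussian window. The next theorem treats larger $b$, and paths of length $\Omega(\sqrt t)$.

\begin{theorem}\label{thm:tail}
Let $\ell\to\infty$ and $1\le b\le t/\ell$. Write $\tau=t/\ell^2$ and $P=\prob(\nu_\ell(T_t)\ge b)$.
\begin{enumerate}[(a)]
\item If $\tau\to\infty$, $b/\tau\to\kappa$ and $(b-\eta_\ell t)/\sqrt\tau\to\infty$, then $-\log P\sim(b-\eta_\ell t)^2/(2v_\ell t)$.
\item If $\tau\to\infty$ and $b/\tau\to\beta\in(\kappa,\infty)$, then $-\log P\sim I(\beta)\tau$, where
\[
I(\beta)=\max_{s<8\pi^2}\Big(s-\beta\log\frac{e\,m(s)}{\beta}\Big)>0.
\]
\item If $b/\tau\to\infty$, then $-\log P\sim t\big(\alpha+(1-\alpha)\log(1-\alpha)\big)$, where $\alpha=b\ell/t$.
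\item If $\tau\to\tau_0\in(0,\infty)$ and $b$ is fixed, then
\[
P\longrightarrow-\sqrt{\frac{\tau_0}{2\pi}}\,\sum_{j\ge b}\frac{\tau_0^j}{j!}\int_{-\infty}^{\infty}\psi''(iu)\,m(iu)^j\,e^{-iu\tau_0}\,\diff u.
\]
\end{enumerate}
\end{theorem}

After passing to a subsequence, every choice of $\ell\to\infty$ and $1\le b\le t/\ell$ is covered by Theorem~\ref{thm:clt} or Theorem~\ref{thm:tail}.

We turn to $\cov_\ell$. The first part of the following theorem proves the conjecture from \cite{IPV}, where the corresponding bound has an exponent of order $\delta^2t/\ell^3$ and a prefactor $t^2$. Since $\cov_\ell\ge\ell\nu_\ell$, Theorem~\ref{thm:tail}(b) shows that the order $t/\ell^2$ in our exponent is best possible.

\begin{theorem}\label{thm:cov}
There exist $C,c>0$ such that for all $t\geq 1$, $\ell\ge2$ and $\delta\in(0,1)$,
\[
\prob\Big(\big|\cov_\ell(T_t)-\EE[\cov_\ell(T_t)]\big|>\frac{\delta t}{\ell}\Big)\le Ce^{-c\delta^4t/\ell^2}.
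\]
Furthermore, there is a constant $\gamma\in[\kappa,2\kappa]$ such that whp $\cov_\ell(T_t)=(\gamma+o(1))t/\ell$ whenever $\ell\to\infty$ and $\ell=o(\sqrt t)$.
\end{theorem}

Lastly, we return to random graphs. With $\ell=\delta/\eps$, the next result shows that the bound $O(\eps^2\delta^{-2}n)$ of \cite{IPV} is attained, with a sharp constant as $\delta\to0$ and $\ell\to\infty$.

\begin{theorem}\label{thm:graph}
There is a constant $\gamma^*>0$ with the following property. Fix $\ell\ge2$ and a real $\eps$ with $|\eps|\ell\le1/4$, and let $G\sim G(n,\frac{1+\eps}{n})$. Then whp
\[
\nu_\ell(G)=\big(\psi(\kappa)+O(|\eps|\ell)+o_\ell(1)\big)\frac{n}{\ell^3},\qquad
\cov_\ell(G)=\big(\gamma^*+O(|\eps|\ell)+o_\ell(1)\big)\frac{n}{\ell^2}.
\]
Here $\psi(\kappa)\approx23.6$, and $o_\ell(1)$ tends to $0$ as $\ell\to\infty$.
\end{theorem}

Two special cases of Question~\ref{q} are classical. For $\ell=2$ it concerns the matching number, whose mean was found by Meir and Moon \cite{MM} and whose asymptotic normality is due to Pittel \cite{Pittel}. For $b=1$ it concerns the diameter, studied by Riordan \cite{Riordan} and Szekeres \cite{Szekeres}. Limit theorems for a fixed additive functional, such as those of Janson \cite{Janson}, do not address the case where $\ell$ grows with $t$. See also \cite{ABDH} for recent work on packing and covering in random trees.

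Our starting point is the known greedy algorithm for packing and hitting paths in a tree \cite{MI,BKKS}. It cuts the tree into $\nu_\ell$ pieces and a remainder. The key observation is that every way of reassembling these pieces is cut back into the same pieces. This turns Question~\ref{q} into a question about a sum of $b$ independent random variables, which we control uniformly in $\ell$. For $\cov_\ell$ we cut at random edges instead, as in the fragmentation process of Aldous and Pitman \cite{AP,Pitman}.

Section~\ref{sec:prelim} collects known tools, and Section~\ref{sec:count} proves Theorem~\ref{thm:exact}. In Section~\ref{sec:est} we estimate the functions in \eqref{eq:defs}. The other theorems are proved in Sections~\ref{sec:nu}--\ref{sec:graph}.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line. We write $f\asymp g$ for $f=\Theta(g)$. All generating functions are exponential and count labelled trees. The number of \emph{levels} of a rooted tree is the length of a longest path starting at the root. Thus $H_j$ and $D_j$ count the rooted trees with at most $j$ and exactly $j$ levels, respectively. At $x=ye^{-y}$ with $0<y\le1$, the generating functions of all rooted trees and of all unrooted trees take the values $y$ and $y-y^2/2$.

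When edges are deleted from a rooted tree, we root each component at its vertex closest to the old root. We use the following form of Cayley's formula (see \cite{Pitman}).

\begin{lemma}\label{lem:cayley}
Consider a forest of $j$ rooted trees on $[t]$, one of which is distinguished and has $k$ vertices. There are $kt^{j-2}$ ways to assign parents to the roots of the other trees so that the result is a tree. Hence the forest arises by deleting edges from exactly $t^{j-1}$ rooted trees.
\end{lemma}

The next lemma is a case of a theorem of Addario-Berry, Devroye, and Janson \cite{ADJ}.

\begin{lemma}\label{lem:height}
A uniformly random rooted tree on $[k]$ has at least $j$ levels with probability at most $Ce^{-cj^2/k}$.
\end{lemma}

We also need some standard facts about Galton--Watson trees (see \cite{Pitman}).

\begin{lemma}\label{lem:gw}
Let $0<\lambda\le1$, and let $N_j$ be the total size of $j$ independent Poisson$(\lambda)$-Galton--Watson trees. Then $\prob(N_j=n)=\frac jn\,\prob(\mathrm{Poisson}(\lambda n)=n-j)$. Given $N_j=t$, the trees are distributed, up to isomorphism, as the components of a uniformly random forest of $j$ rooted trees on $[t]$, listed in random order.
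\end{lemma}

The convergence of $T_t$ to the continuum random tree, due to Aldous \cite{Aldous1,Aldous3}, is used only for the existence of $\gamma$ and $\gamma^*$, in the following form.

\begin{theorem}\label{thm:aldous}
Fix $k\ge2$, and let $R$ be the subtree of $T_t$ spanned by $k$ independent uniform vertices. Regard $R$ as a tree with edge lengths by suppressing its vertices of degree two. As $t\to\infty$, its shape and its edge lengths divided by $\sqrt t$ converge jointly in distribution, and the limiting lengths are almost surely positive. Moreover, for every $\delta>0$,
\[
\lim_{k\to\infty}\limsup_{t\to\infty}\prob\big(\text{some vertex of $T_t$ is at distance more than $\delta\sqrt t$ from $R$}\big)=0.
\]
\end{theorem}

Finally, a path of length at least $\ell$ splits into paths with lengths in $[\ell,2\ell)$. Therefore
\begin{equation}\label{eq:nucov}
\ell\,\nu_\ell(G)\le\cov_\ell(G)\le2\ell\,\nu_\ell(G).
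\end{equation}

\section{The main counting lemma}\label{sec:count}

Fix $\ell\ge2$. Call a tree \emph{free} if it has no path of length $\ell$. Call a rooted tree \emph{tight} if it is not free and all its paths of length $\ell$ contain the root.

\begin{lemma}\label{lem:gf}
The generating functions of unrooted free trees, rooted free trees and tight trees are $U$, $F$ and $M$, respectively.
\end{lemma}

\begin{proof}
Call a vertex of a tree \emph{central} if rooting the tree there gives at most $h$ levels. A tree has a central vertex if and only if it has no path of length $2h$. In that case the central vertices induce a subtree, so they outnumber the edges between them by exactly one. Both ends of an edge are central if and only if the two rooted trees left by deleting it have at most $h-1$ levels each. Hence $H_h-\frac12H_{h-1}^2$ counts the trees with no path of length $2h$. A tree whose longest path has length exactly $2h$ consists of two rooted trees with exactly $h$ levels, joined by an edge between their roots. These trees are counted by $\frac12D_h^2$.

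This proves the claim for $U$, and hence for $F=xU'$. A rooted tree is free or tight if and only if the subtrees at all children of the root are free. These trees are counted by $xe^F=F+M$.
\end{proof}

A \emph{splitting} of a rooted tree is a set of edges whose deletion leaves components, called \emph{pieces}, which are all tight, except that the piece containing the root may be free.

\begin{lemma}\label{lem:split}
Every rooted tree $T$ has exactly one splitting, and the number of its tight pieces is $\nu_\ell(T)$.
\end{lemma}

\begin{proof}
In a splitting, removing the root from its piece leaves only free trees. So the splitting restricts to a splitting of the subtree at each child $u$ of the root, and the edge from the root to $u$ is deleted if and only if the piece of $u$ in this restriction is tight. Conversely, this rule combines splittings of the subtrees into a splitting of $T$. Existence and uniqueness follow by induction.

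Each tight piece contains a path of length $\ell$. On the other hand, a path that avoids the roots of the tight pieces uses no deleted edge. It therefore lies in one piece and has length less than $\ell$. So these roots meet every path of length $\ell$, and their number is $\nu_\ell(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:split}, each rooted tree on $[t]$ with $\nu_\ell=b$ is obtained exactly once by choosing a forest of $b$ tight trees and at most one free tree, and joining them up with the free tree, if there is one, at the root. By Lemmas~\ref{lem:cayley} and~\ref{lem:gf}, the forests with a free tree contribute $t^{b-1}t!\,[x^t]\,xF'M^b/b!$, and the other forests contribute $t^{b-1}t!\,[x^t]M^b/b!$. Now divide by the number $t^{t-1}$ of rooted trees.
\end{proof}

The functions $A$ and $M$ are entire and have nonnegative coefficients. For $x>0$, let $\xi$ and $\xi_0$ have probability generating functions $M(xz)/M(x)$ and $A(xz)/A(x)$. Let $S_b=\xi_0+\xi_1+\dots+\xi_b$, where the summands are independent and $\xi_1,\dots,\xi_b$ are copies of $\xi$. Theorem~\ref{thm:exact} says that, for every $x>0$,
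\begin{equation}\label{eq:tilt}
\prob(\nu_\ell(T_t)=b)=\frac{t!\,e^t}{t^t}\,A(x)\,\frac{(tM(x))^b}{b!\,(ex)^t}\,\prob(S_b=t).
\end{equation}

Let $x_0\in(0,1)$ be the unique solution of $F(x_0)+M(x_0)=1$, and define
\[
\eta=\eta_\ell=M(x_0),\qquad v=v_\ell=\eta-A(x_0)^{-2}.
\]
Since $F+M=xe^F$, we have $ex_0=e^\eta$ and $x(F+M)'=(F+M)A$. The latter gives $xM'=1-(1-F-M)A$. Evaluating this identity and its derivative at $x_0$, we find that
\begin{equation}\label{eq:moments}
\EE[\xi]=1/\eta,\qquad\EE[\xi^2]=A(x_0)^2/\eta,\qquad\Var[\xi]=A(x_0)^2v/\eta^2\qquad\text{for }x=x_0.
\end{equation}

\section{Estimates for the generating functions}\label{sec:est}

\begin{lemma}\label{lem:scaling}
Let $x=e^{-1+s/\ell^2}$. As $\ell\to\infty$, locally uniformly in real $s<8\pi^2$,
\begin{align*}
U(x)&=\frac12+\frac{s}{\ell^2}-\frac{\psi(s)+o(1)}{\ell^3},& F(x)&=1-\frac{\psi'(s)+o(1)}{\ell},\\
A(x)&=(-\psi''(s)+o(1))\,\ell,& M(x)&=\frac{m(s)+o(1)}{\ell^2}.
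\end{align*}
Moreover, $m(s)>0$ and $\psi''(s)<0$.
\end{lemma}

\begin{proof}
Fix $s$ and put $a_j=1-H_j(x)$, so that $a_0=1$ and $a_{j+1}=1-\exp(s/\ell^2-a_j)$. Let $a_j^0$ be this sequence for $s=0$. We have
\begin{equation}\label{eq:elem}
\frac12\le\frac1{1-e^{-u}}-\frac1u\le1\qquad(u>0),
\end{equation}
and the middle expression tends to $1/2$ as $u\to0$. Hence $a_j^0\ge1/(j+1)$ and $a_j^0\sim2/j$.

Fix a small $u_0>0$ with $u_0^2|s|<1/2$. We claim that $|a_j-a_j^0|\le j|s|/\ell^2$ for $j\le u_0\ell$. Indeed, this bound for $j$ makes $s/\ell^2-a_j$ nonpositive, and the exponential function is $1$-Lipschitz on $(-\infty,0]$, so the claim follows by induction. Therefore $\ell a_{\lfloor u_0\ell\rfloor}=2/u_0+O(u_0)+o(1)$.

As long as $\ell a_j$ stays bounded,
\[
\ell a_{j+1}-\ell a_j=-\frac1\ell\Big(s+\frac{(\ell a_j)^2}{2}\Big)+O(\ell^{-2}).
\]
This is an Euler scheme for $Y'=-s-Y^2/2$, so it converges on every compact interval on which the solution is finite. The equation is solved by the translates of $Y(u)=4\theta\cot(2\theta u)$, which is finite on $(0,1/2]$ because $s<8\pi^2$. Since $Y(u)=2/u+O(u)$ near $0$, our value at $u_0$ corresponds to a translation by $O(u_0^3)+o(1)$. Letting $\ell\to\infty$ and then $u_0\to0$ gives $\ell a_{h-1}\to4\theta\cot\theta$.

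Writing $a=a_{h-1}$ and noting that $D_h(x)=O(\ell^{-2})$, we get
\[
U(x)=e^{s/\ell^2-a}-\frac{(1-a)^2}2+O(\ell^{-4})=\frac12+\frac s{\ell^2}-\frac{sa}{\ell^2}-\frac{a^3}6+O(\ell^{-4}).
\]
This is the first formula. Both $U(x)$ and $F(x)$ are convex in $s$, and pointwise convergence of convex functions to a smooth limit implies locally uniform convergence of the functions and their derivatives. As $F=\ell^2\,\diff U/\diff s$ and $A=1+\ell^2\,\diff F/\diff s$, the next two formulas follow. The last one comes from $M=\exp(s/\ell^2+F-1)-F$.

Finally, $m$ and $-\psi''$ are finite limits of log-convex functions on an open interval. Such a limit vanishes everywhere or nowhere, and neither function is identically zero.
\end{proof}

Differentiation gives $\psi'(s)=2\theta\big(\sin\theta\cos\theta\,(1+2\sin^2\theta)-\theta\big)/\sin^4\theta$. This equals $8/3$ at $s=0$ and tends to $-\infty$ as $s\uparrow8\pi^2$, so $\psi'$ has the unique zero $\kappa$. Since $F(x_0)+M(x_0)=1$ and $x_0=e^{-1+\eta}$, Lemma~\ref{lem:scaling} yields
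\begin{equation}\label{eq:limits}
\ell^2\eta_\ell\to\kappa,\qquad A(x_0)/\ell\to-\psi''(\kappa),\qquad\ell^2v_\ell\to\kappa-\psi''(\kappa)^{-2}.
\end{equation}

The far upper tail requires smaller values of $x$.

\begin{lemma}\label{lem:sub}
For every $\delta\in(0,1)$ there is $B$ such that the following holds. If $B/\ell\le w\le1-\delta$, $y=1-w$ and $x=ye^{-y}$, then $M(x)\asymp\ell w^3y^\ell$, with constants depending only on $\delta$.
\end{lemma}

\begin{proof}
The numbers $E_j=y-H_j(x)$ satisfy $E_0=y$ and $E_{j+1}=y(1-e^{-E_j})$. By \eqref{eq:elem}, we have $y^j/E_j=1/y+\Theta((1-y^j)/w)$. Thus $E:=E_{h-1}\asymp wy^{\ell/2}$, and $E/w$ is small if $B$ is large. The generating function of the unrooted trees that are not free is
\[
V(x)=y-\tfrac12y^2-U(x)=E_h-yE+\tfrac12E^2-\tfrac12(E-E_h)^2\,\mathbf 1_{\ell\text{ odd}}.
\]
This is $wE^2/2+O(E^3)$ for even $\ell$ and $wyE^2/2+O(E^3)$ for odd $\ell$. Hence $V(x)\asymp w^3y^\ell$.

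Replacing $w$ by $(1\pm\delta/2)w$ changes $\log x$ by $\mp\Theta(w^2)$ and, for large $B$, changes $\log V$ by $\mp\Theta(\ell w)$. As $\log V$ is convex in $\log x$, it follows that $xV'/V\asymp\ell/w$. So $\Delta:=y-F(x)=xV'(x)\asymp\ell w^2y^\ell$, and $\Delta/w$ is small. Finally, $M(x)=ye^{-\Delta}-y+\Delta=w\Delta+O(\Delta^2)$.
\end{proof}

The next lemma shows that the size of a tight tree is smoothly distributed. This is what allows $t/\ell^2$ to grow arbitrarily slowly in our results.

\begin{lemma}\label{lem:fourier}
For every $B>0$ there is $c>0$ such that the following holds for all $\ell\ge2$. If $1\le L\le\ell$ and $e^{-1-B/L^2}\le x\le1$, then
\[
\big|\EE[e^{iu\xi/L^2}]\big|\le\exp\big(-c\min(u^2,\sqrt{|u|})\big)\qquad\text{for }|u|\le\pi L^2.
\]
\end{lemma}

\begin{proof}
Put $\varphi=u/L^2$. There are tight trees with $\ell$ and with $\ell+1$ vertices. For bounded $\ell$, the variable $\xi$ therefore takes each of these two values with probability at least $c$, and the claim follows. Assume from now on that $\ell$ is large.

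A tree with at most $h$ levels is free. So in a tight tree, there is a vertex other than the root whose subtree has exactly $h$ levels, and distinct such subtrees are disjoint. A path of length $\ell$ can meet such a subtree only in a path descending from its top vertex. Hence replacing these subtrees by arbitrary trees with exactly $h$ levels preserves tightness. It follows that $M$ is a power series in $x$ and $D_h$ with nonnegative coefficients, in which every term contains $D_h$.

Next, $D_{j+1}=xe^{H_{j-1}}(e^{D_j}-1)$. By induction, $M$ is the product of $\exp(H_1+\dots+H_{h-2})$ and a series with nonnegative coefficients. Therefore
\[
\frac{|M(xe^{i\varphi})|}{M(x)}\le\exp\Big(-\sum_{j\le h-2}\sum_{k\ge1}\big([z^k]H_j(z)\big)\,x^k(1-\cos k\varphi)\Big).
\]
By Lemma~\ref{lem:height}, there is $c_0>0$ such that $[z^k]H_j(z)\ge k^{k-1}/(2\,k!)$ whenever $j\ge\ell/4$ and $k\le c_0\ell^2$. Keep only the terms with $j\ge\ell/4$ and $k\le\min(c_0\ell^2,L^2,\pi/|\varphi|)$. Each is at least $ck^{1/2}\varphi^2$, so the double sum is at least
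\[
c\,\ell\,\varphi^2\min(L^2,1/|\varphi|)^{3/2}\ge c\min(u^2,\sqrt{|u|}).\qedhere
\]
\end{proof}

Under the hypotheses of Lemma~\ref{lem:fourier}, Fourier inversion gives $\prob(S_b=t)\le C/(L^2\sqrt b)$ for $b\ge1$. Define
\[
\Phi(x,b)=t\log(ex)-b\log\frac{etM(x)}{b}.
\]
Summing \eqref{eq:tilt} and using $\sum_{j\ge b}\lambda^j/j!\le(e\lambda/b)^b$ for $\lambda\le b$, we obtain
\begin{equation}\label{eq:upper}
\prob(\nu_\ell(T_t)\ge b)\le\frac{C\sqrt t\,A(x)}{L^2\sqrt b}\,e^{-\Phi(x,b)}\qquad\text{whenever }tM(x)\le b.
\end{equation}

Take $x=x_0$ and $L=\ell$, and write $\tau=t/\ell^2$. By \eqref{eq:limits}, we get
\begin{equation}\label{eq:poisson}
\prob(\nu_\ell(T_t)\ge b)\le C(C\tau/b)^b\qquad\text{for all }t,b\ge1\text{ and }\ell\ge2,
\end{equation}
the case $b<\eta t$ being trivial. In particular, $\nu=\nu_\ell(T_t)$ satisfies
\begin{equation}\label{eq:expmom}
\EE[\nu]\le C\tau\qquad\text{and}\qquad\EE[\nu^2e^{2r\nu}]\le C(\tau+\tau^2)e^{Cr\tau}\quad\text{for }0\le r\le1.
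\end{equation}

\section{Proofs of Theorems~\ref{thm:clt} and~\ref{thm:tail}}\label{sec:nu}

We begin with a local limit theorem for $S_b$.

\begin{lemma}\label{lem:llt}
Suppose that either $\ell$ is fixed and $x=x_0$, or $\ell\to\infty$ and $x=e^{-1+s/\ell^2}$ with $s\to s_\infty\in(-\infty,8\pi^2)$. Then all moments of $\xi/\ell^2$ converge, and $\Var[\xi]\asymp\ell^4$. If $b\to\infty$, then uniformly in $k$,
\[
\sqrt{2\pi b\Var[\xi]}\;\prob(S_b=k)=\exp\Big(-\frac{(k-b\,\EE[\xi])^2}{2b\Var[\xi]}\Big)+o(1).
\]
\end{lemma}

\begin{proof}
The moment generating functions of $\xi/\ell^2$ and $\xi_0/\ell^2$ converge near $0$. This is trivial in the first case and follows from Lemma~\ref{lem:scaling} in the second. So the moments converge, and the limiting variance of $\xi/\ell^2$ is positive by Lemma~\ref{lem:fourier}. By Lyapunov's theorem, $(S_b-b\,\EE[\xi])/\sqrt{b\Var[\xi]}$ converges to $N(0,1)$. By Lemma~\ref{lem:fourier}, its characteristic function has modulus at most $\exp(-c\min(u^2,\sqrt{|u|}))$ on the whole range of the Fourier inversion integral. Dominated convergence completes the proof.
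\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By passing to subsequences, we may assume that $\ell$ is fixed or tends to infinity. Note that $v>0$ by \eqref{eq:moments}. Take $x=x_0$ and $b=\eta t+z\sqrt{vt}$ with $z$ bounded. Since $\eta t\to\infty$, Stirling's formula gives
\[
\frac{t!\,e^t}{t^t}\cdot\frac{(\eta t)^b}{b!\,e^{\eta t}}\sim\frac1{\sqrt\eta}\exp\Big(-\frac{z^2v}{2\eta}\Big).
\]
Lemma~\ref{lem:llt} and \eqref{eq:moments} give
\[
A(x_0)\,\prob(S_b=t)\sim\sqrt{\frac{\eta}{2\pi vt}}\exp\Big(-\frac{z^2}{2\eta A(x_0)^2}\Big).
\]
As $v+A(x_0)^{-2}=\eta$, equation \eqref{eq:tilt} becomes $\prob(\nu_\ell(T_t)=b)\sim e^{-z^2/2}/\sqrt{2\pi vt}$, uniformly for bounded $z$. Summing over $b$ proves asymptotic normality. The limits of $\ell^2\eta_\ell$ and $\ell^2v_\ell$ were found in \eqref{eq:limits}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
\emph{Parts (a) and (b).} Suppose that $\tau\to\infty$, $b\ge\eta t$ and $b/\tau\to\beta\in[\kappa,\infty)$. The function $\Phi(x,b)$ is concave in $\log x$, and it is maximal where $b\,\EE[\xi]=t$.

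For $x=e^{-1+s/\ell^2}$ we have $\EE[\xi]/\ell^2\to(\log m)'(s)$. This limit is strictly increasing by Lemma~\ref{lem:llt}, and it equals $1/\kappa$ at $s=\kappa$. It tends to $0$ as $s\to-\infty$, because Lemma~\ref{lem:sub} gives $m(-u^2/2)\asymp u^3e^{-u}$ for large $u$. Hence the maximiser exists, and its parameter $s$ converges to the solution of $(\log m)'(s)=1/\beta$. Writing $J(b)=\max_x\Phi(x,b)$, we conclude that $J(b)/\tau\to I(\beta)$.

The maximiser is at most $x_0$, so $tM(x)\le\eta t\le b$. From \eqref{eq:upper}, \eqref{eq:tilt} and Lemma~\ref{lem:llt}, we get
\begin{equation}\label{eq:two}
P\le Ce^{-J(b)}\qquad\text{and}\qquad\prob(\nu_\ell(T_t)=b)\asymp\tau^{-1/2}e^{-J(b)}.
\end{equation}
Taking $s=\kappa$ shows that $I(\beta)\ge\kappa-\beta+\beta\log(\beta/\kappa)>0$ for $\beta>\kappa$. This proves (b).

For (a), treat $b$ as a real variable. At the maximiser,
\[
J'(b)=\log\frac{b}{tM(x)}\qquad\text{and}\qquad J''(b)=\frac{\EE[\xi^2]}{b\Var[\xi]}.
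\]
Thus $J(\eta t)=J'(\eta t)=0$, and \eqref{eq:moments} and Lemma~\ref{lem:llt} give $J''(b)\sim1/(vt)$ whenever $b\sim\eta t$. Consequently $J(b')\sim(b-\eta t)^2/(2vt)$ uniformly for $b'\in[b,b+\sqrt\tau]$. Now (a) follows from \eqref{eq:two}, by summing the second estimate over these $b'$.

\medskip
\emph{Part (c).} Put $\beta=b/\tau=\alpha\ell$, which tends to infinity, and $g(\alpha)=\alpha+(1-\alpha)\log(1-\alpha)$. Then $tg(\alpha)\asymp t\alpha^2=b\beta$, so errors of size $O(b\log\beta)$ are negligible. We may assume that $\alpha$ converges to some $\alpha_\infty\in[0,1]$.

Let $w\asymp\alpha$ be bounded away from $1$, and let $x$ and $y$ be as in Lemma~\ref{lem:sub}. Then $tM(x)/b\asymp\beta^2y^\ell\to0$, and
\begin{equation}\label{eq:phi}
\Phi(x,b)=t\big(w+(1-\alpha)\log(1-w)\big)+O(b\log\beta).
\end{equation}
Comparison with the generating function of all rooted trees gives $A(x)\le1/w$. With $L=1/w$, inequality \eqref{eq:upper} therefore yields $P\le C\sqrt\beta\,e^{-\Phi(x,b)}$. If $\alpha_\infty<1$, take $w=\alpha$. If $\alpha_\infty=1$, take a constant $w$ arbitrarily close to $1$. In both cases we obtain $-\log P\ge(1-o(1))\,tg(\alpha)$.

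For the reverse inequality, sum Theorem~\ref{thm:exact} over the values $b+i$ with $i\ge0$. Since $(b+i)!\le2^{b+i}b!\,i!$, we obtain
\[
P\ge\frac{t!}{t^t}\cdot\frac{t^b}{2^b\,b!}\sum_{n+k=t}[z^n]M(z)^b\sum_{i\ge0}\frac{k^i}{2^i\,i!}\,[z^k]A(z)M(z)^i.
\]
The inner sum equals $1$ for $k=0$. For $k\ge1$ it equals $\frac{k^k}{k!}\EE[2^{-\nu_\ell(T_k)}]$, which is at least $\frac{k^k}{k!}e^{-Cb}$ by Jensen's inequality and \eqref{eq:expmom}. The sequence $k^k/(k!\,e^k)$ is decreasing, so
\begin{equation}\label{eq:lower}
P\ge e^{-Cb}\,\frac{t^b}{b!}\sum_{n\le t}e^{-n}[z^n]M(z)^b.
\end{equation}
If $\alpha_\infty=1$, we keep only the term $n=b\ell$. As $[z^\ell]M(z)=\ell/2$, this gives $P\ge e^{-t-Cb}$, as required.

If $\alpha_\infty<1$, take $w=(1+\delta)\alpha$ for a small fixed $\delta>0$. Note that $\diff\log y/\diff\log x=1/w$, and that shifting $\log x$ by $r=\pm\delta^2w^2$ changes $w$ by a factor $1+O(\delta^2)$. Hence Lemma~\ref{lem:sub} gives
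\[
\log\EE[e^{r\xi}]=(1+O(\delta^2))\,r\ell/w+O(1).
\]
Since $\ell w\to\infty$, Markov's inequality shows that whp $\xi_1+\dots+\xi_b$ is within a factor $1\pm\delta/2$ of $b\ell/w=t/(1+\delta)$. So whp it lies in $[(1-2\delta)t,t]$. As $ex<1$, the sum in \eqref{eq:lower} is therefore at least $\frac12M(x)^b(ex)^{-(1-2\delta)t}$. By \eqref{eq:phi} and $|\log(ex)|\asymp\alpha^2$, we get $-\log P\le(1+O(\delta)+o(1))\,tg(\alpha)$. Letting $\delta\to0$ proves (c).

\medskip
\emph{Part (d).} Apply Cauchy's formula to Theorem~\ref{thm:exact} on the circle $z=e^{-1+iu/\ell^2}$. For fixed $j\ge1$,
\[
\prob(\nu_\ell(T_t)=j)=(1+o(1))\sqrt{\frac{\tau}{2\pi}}\,\frac{\tau^j}{j!}\int_{-\pi\ell^2}^{\pi\ell^2}\frac{A(z)}{\ell}\,\big(\ell^2M(z)\big)^je^{-iu\tau}\,\diff u.
\]
The functions $A$ and $M$ have nonnegative coefficients, so by Vitali's theorem their limits in Lemma~\ref{lem:scaling} extend to complex $s$ with $\operatorname{Re}s<8\pi^2$. Lemma~\ref{lem:fourier} allows us to take the limit inside the integral, and \eqref{eq:poisson} allows us to take it inside the sum over $j\ge b$.
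\end{proof}

\section{Proof of Theorem~\ref{thm:cov}}\label{sec:cov}

We compare $T_t$ with a collection of independent trees. Let $K\ge2$ and suppose that $\tau=t/\ell^2\ge K^4$. Put $j=\lceil t/(K\ell)\rceil$ and $\rho=j/t$. Then
\[
\frac1{K\ell}\le\rho\le\frac2{K\ell}\le\frac12\qquad\text{and}\qquad j^2\ge t.
\]
Let $\mathcal T$ be a Poisson$(1-\rho)$-Galton--Watson tree, and set $\zeta=\cov_\ell(\mathcal T)/\ell$.

\begin{lemma}\label{lem:frag}
The random variable $Z=\big|\cov_\ell(T_t)/\ell-j\,\EE[\zeta]\big|$ satisfies
\[
\EE[Z]\le C\tau/K\qquad\text{and}\qquad\prob(Z>C\tau/K)\le Ce^{-c\tau/K^4}.
\]
\end{lemma}

\begin{proof}
Root $T_t$ at a uniform vertex and delete a uniformly random set of $j-1$ edges. By Lemma~\ref{lem:cayley}, the result $\mathcal F$ is a uniformly random forest of $j$ rooted trees.

Before the deletion, fix an optimal family of paths in $T_t$ with lengths in $[\ell,2\ell)$. Let $X$ be the number of deleted edges on these paths. Then $0\le\cov_\ell(T_t)-\cov_\ell(\mathcal F)\le2\ell X$. Given $T_t$, the variable $X$ is hypergeometric with mean at most $\rho\,\cov_\ell(T_t)\le4\nu_\ell(T_t)/K$. By \eqref{eq:poisson}, \eqref{eq:expmom} and Chernoff's bound,
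\[
\EE[X]\le C\tau/K\qquad\text{and}\qquad\prob(X>C\tau/K)\le Ce^{-c\tau/K}.
\]
It therefore suffices to prove the lemma with $\mathcal F$ in place of $T_t$.

We first consider independent copies $\zeta_1,\zeta_2,\dots$ of $\zeta$. Lemma~\ref{lem:gw} gives $\prob(|\mathcal T|=k)\le Ck^{-3/2}e^{-\rho^2k/2}$, and given $|\mathcal T|=k$, the tree $\mathcal T$ is distributed as $T_k$. So for $|r|\le c/K^2$, inequalities \eqref{eq:nucov} and \eqref{eq:expmom} imply
\[
\EE[\zeta^2e^{|r|\zeta}]\le C\sum_{k\ge1}k^{-3/2}e^{-\rho^2k/4}\Big(\frac k{\ell^2}+\frac{k^2}{\ell^4}\Big)\le\frac{CK^3}{\ell}.
\]
For $i\le j$, the sum $W_i=\zeta_1+\dots+\zeta_i-i\,\EE[\zeta]$ thus satisfies $\EE[W_i^2]\le CK^2\tau$ and $\EE[e^{rW_i}]\le e^{Cr^2K^2\tau}$. Using $\tau\ge K^4$ and taking $r=\pm c/K^3$, we deduce that
\begin{equation}\label{eq:W}
\EE[|W_i|]\le C\tau/K\qquad\text{and}\qquad\prob(|W_i|>\tau/K)\le2e^{-c\tau/K^4}.
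\end{equation}

By Lemma~\ref{lem:gw}, the components of $\mathcal F$ are $j$ independent copies of $\mathcal T$ conditioned on $N_j=t$. To remove the conditioning, we claim that
\begin{equation}\label{eq:decond}
\prob(N_i=n)\le C\,\prob(N_j=t)\qquad\text{for all $n$ and all }j/3\le i\le j.
\end{equation}
Since $(1-\rho)t=t-j$, Lemma~\ref{lem:gw} gives $\prob(N_j=t)\asymp jt^{-3/2}$. A Poisson variable with mean $\lambda\ge1/2$ takes each value with probability at most $C\lambda^{-1/2}$, which proves \eqref{eq:decond} for $n\ge t/6$. It takes a value $\lambda-d\le\lambda$ with probability at most $C\lambda^{-1/2}e^{-d^2/(4\lambda)}$. For $n<t/6$ we have $(1-\rho)n-(n-i)\ge j/6$, and so
\[
\prob(N_i=n)\le Cjn^{-3/2}e^{-cj^2/n}\le Cj^{-2}\le Cjt^{-3/2}.
\]
This proves \eqref{eq:decond}.

It follows that the joint law of the first $\lfloor j/2\rfloor$ components of $\mathcal F$ has density at most $C$ with respect to the law of independent copies of $\mathcal T$. The same is true of the last $\lceil j/2\rceil$ components. Applying \eqref{eq:W} to each of the two groups finishes the proof.
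\end{proof}

To identify a limit, we need to understand trees with $\Theta(\ell^2)$ vertices. For $\sigma>0$, let
\[
f_\ell(\sigma)=\EE[\cov_\ell(T_{\lceil\sigma\ell^2\rceil})]/\ell.
\]
By \eqref{eq:nucov} and \eqref{eq:expmom}, we have $f_\ell(\sigma)\le C\sigma$.

\begin{lemma}\label{lem:conv}
For all but countably many $\sigma>0$, the limit $f(\sigma)=\lim_{\ell\to\infty}f_\ell(\sigma)$ exists.
\end{lemma}

\begin{proof}
It suffices to show that $\limsup f_\ell(\sigma)\le\liminf f_\ell(\sigma')$ for $\sigma<\sigma'$, because the open intervals between $\liminf f_\ell(\sigma)$ and $\limsup f_\ell(\sigma)$ are then pairwise disjoint.

Take sequences $\ell,\ell'\to\infty$ attaining these two limits, and let $T$ and $T'$ be uniform trees of sizes $\lceil\sigma\ell^2\rceil$ and $\lceil\sigma'\ell'^2\rceil$. Put $\lambda=\sqrt{\sigma'/\sigma}$ and let $\delta>0$ satisfy $(1-2\delta)\lambda>1$. By Theorem~\ref{thm:aldous} with a large fixed $k$, we can couple $T$ and $T'$ so that, with probability at least $1-\delta-o(1)$, they have subtrees $R$ and $R'$ with two properties.
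\begin{itemize}
\item Every vertex of $T$ is within distance $\delta\ell$ of $R$.
\item With edges viewed as unit intervals, there is a homeomorphism from $R$ to $R'$ that multiplies all distances by $(\lambda+o(1))\ell'/\ell$.
\end{itemize}

On this event, a path of length $q\ge\ell$ in $T$ meets $R$ in a path of length at least $q-2\delta\ell\ge(1-2\delta)q$. Its image contains a path of $R'$ of length at least $q\ell'/\ell\ge\ell'$. Disjoint paths have disjoint images, so $\cov_{\ell'}(T')/\ell'\ge\cov_\ell(T)/\ell$. The right-hand side has bounded second moment by \eqref{eq:expmom}. Hence $f_\ell(\sigma)\le f_{\ell'}(\sigma')+O(\sqrt\delta)+o(1)$, and $\delta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
For the concentration inequality, take $K=C'/\delta$ with $C'$ a large constant. If $\tau<K^4$, the claim is trivial for a suitable $C$. Otherwise it follows from Lemma~\ref{lem:frag}.

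Now fix $K$ and let $\ell,\tau\to\infty$, so that $\rho\ell\to1/K$. By Lemma~\ref{lem:gw} and Stirling's formula, $\ell^3\prob(|\mathcal T|=\lceil\sigma\ell^2\rceil)$ converges to $(2\pi)^{-1/2}\sigma^{-3/2}e^{-\sigma/(2K^2)}$ and is at most a constant times this limit. Lemma~\ref{lem:conv} and dominated convergence give
\[
\frac{j\,\EE[\zeta]}{\tau}=\rho\ell^2\,\EE[\zeta]\longrightarrow\gamma_K:=\frac1{K\sqrt{2\pi}}\int_0^\infty\sigma^{-3/2}e^{-\sigma/(2K^2)}f(\sigma)\,\diff\sigma.
\]
By Lemma~\ref{lem:frag}, every limit point of $\ell\,\EE[\cov_\ell(T_t)]/t$ is within $C/K$ of $\gamma_K$. Since $K$ is arbitrary, there is only one limit point, namely $\gamma=\lim_{K\to\infty}\gamma_K$. The concentration inequality now shows that whp $\cov_\ell(T_t)=(\gamma+o(1))t/\ell$. Finally, $\kappa\le\gamma\le2\kappa$ by \eqref{eq:nucov} and Theorem~\ref{thm:clt}.
\end{proof}

\section{Proof of Theorem~\ref{thm:graph}}\label{sec:graph}

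\begin{proof}[Proof of Theorem~\ref{thm:graph}]
First let $\eps=0$. By a classical result of Erd\H{o}s and R\'enyi \cite{ER}, for each fixed $k$, whp $G$ has $(k^{k-2}e^{-k}/k!+o(1))n$ tree components of size $k$. Given their vertex sets, these are independent uniform trees. Since $\sum_kk^{k-1}e^{-k}/k!=1$, tree components of bounded size contain all but an arbitrarily small proportion of the vertices. Thus $\nu_\ell(G)/n$ and $\cov_\ell(G)/n$ converge in probability to
\[
c_\ell=\sum_{k\ge1}\frac{k^{k-2}e^{-k}}{k!}\,\EE[\nu_\ell(T_k)]\qquad\text{and}\qquad d_\ell=\sum_{k\ge1}\frac{k^{k-2}e^{-k}}{k!}\,\EE[\cov_\ell(T_k)].
\]

Lemma~\ref{lem:height}, \eqref{eq:expmom} and the Cauchy--Schwarz inequality give $f_\ell(\sigma)\le Ce^{-c/\sigma}$ for $\sigma\le1$. Together with $f_\ell(\sigma)\le C\sigma$, this allows dominated convergence, and
\[
\ell^2d_\ell\longrightarrow\gamma^*:=\frac1{\sqrt{2\pi}}\int_0^\infty\sigma^{-5/2}f(\sigma)\,\diff\sigma.
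\]

We can evaluate $c_\ell$ exactly. Let $z=ye^{-y}$ with $0<y<1$, and let $Q(z)$ count the rooted trees whose root lies in a tight piece of the splitting. A rooted tree consists of the piece containing the root, with an arbitrary set of such trees attached to each vertex of that piece. Hence, with $x=ze^{Q(z)}$,
\[
Q(z)=M(x)\qquad\text{and}\qquad y=F(x)+M(x)=xe^{F(x)}.
\]

By Lemma~\ref{lem:split} and its proof, $\nu_\ell$ is the number of vertices whose subtree is counted by $Q$. Decomposing along the path from the root to such a vertex, we see that rooted trees weighted by $\nu_\ell$ have generating function $Q(z)/(1-y)$. To forget the root, we integrate against $\diff z/z=(1-y)\,\diff y/y$. As $\diff y/y=\diff x/x+\diff F$, we obtain
\[
c_\ell=\int_0^1\big(y-F(x)\big)\frac{\diff y}{y}=1-U(x_0)-\frac{F(x_0)^2}{2}.
\]
Here $F(x_0)=1-\eta$, and $U(x_0)=\frac12+\eta-(\psi(\kappa)+o_\ell(1))\ell^{-3}$ by Lemma~\ref{lem:scaling}. Therefore $\ell^3c_\ell\to\psi(\kappa)$. By \eqref{eq:nucov}, also $\gamma^*\ge\psi(\kappa)>0$.

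For general $\eps$, the sparser of $G(n,\frac1n)$ and $G(n,\frac{1+\eps}n)$ can be obtained from the denser one by deleting edges independently with probability at most $|\eps|$. Take an optimal family of paths of length less than $2\ell$ in the denser graph. These paths survive independently, each with probability at least $1-2|\eps|\ell\ge1/2$. Both parameters are monotone, so whp each of them differs between the two graphs by a factor $1+O(|\eps|\ell)+o(1)$.
\end{proof}

Our understanding of $\cov_\ell$ remains less complete than that of $\nu_\ell$. We have no closed form for $\gamma$ or $\gamma^*$, and we do not expect the power $\delta^4$ in Theorem~\ref{thm:cov} to be optimal. By Theorem~\ref{thm:clt}, the fluctuations of $\ell\nu_\ell(T_t)$ have order $\sqrt t$ throughout the range $2\le\ell=o(\sqrt t)$. This suggests the following.

\begin{conjecture}
If $2\le\ell=o(\sqrt t)$, then $\cov_\ell(T_t)$ is asymptotically normal with variance $\Theta(t)$.
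\end{conjecture}

\begin{thebibliography}{99}

\bibitem{ADJ} L. Addario-Berry, L. Devroye, and S. Janson. \emph{Sub-Gaussian tail bounds for the width and height of conditioned Galton--Watson trees}. Ann. Probab. 41 (2013), 1072--1087.

\bibitem{Aldous1} D. Aldous. \emph{The continuum random tree I}. Ann. Probab. 19 (1991), 1--28.

\bibitem{Aldous3} D. Aldous. \emph{The continuum random tree III}. Ann. Probab. 21 (1993), 248--289.

\bibitem{AP} D. Aldous and J. Pitman. \emph{The standard additive coalescent}. Ann. Probab. 26 (1998), 1703--1726.

\bibitem{ABDH} C. Atamanchuk, S. Briend, S. Donderwinkel, and E. Herrera. \emph{Packing and covering random trees}. arXiv:2610.40150 (2026).

\bibitem{BKKS} B. Bre\v sar, F. Kardo\v s, J. Katreni\v c, and G. Semani\v sin. \emph{Minimum $k$-path vertex cover}. Discrete Appl. Math. 159 (2011), 1189--1195.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi. \emph{On the evolution of random graphs}. Publ. Math. Inst. Hungar. Acad. Sci. 5 (1960), 17--61.

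\bibitem{FKSV} A. Ferber, M. Krivelevich, B. Sudakov, and P. Vieira. \emph{Finding paths in sparse random graphs requires many queries}. Random Structures Algorithms 50 (2017), 71--85.

\bibitem{IPV} V. Ir\v si\v c, J. Portier, and L. Versteegen. \emph{Packing and finding paths in sparse random graphs}. arXiv preprint (2024).

\bibitem{Janson} S. Janson. \emph{Asymptotic normality of fringe subtrees and additive functionals in conditioned Galton--Watson trees}. Random Structures Algorithms 48 (2016), 57--101.

\bibitem{MI} S. Masuyama and T. Ibaraki. \emph{Chain packing in graphs}. Algorithmica 6 (1991), 826--839.

\bibitem{MM} A. Meir and J. W. Moon. \emph{The expected node-independence number of random trees}. Indag. Math. 35 (1973), 335--341.

\bibitem{Pitman} J. Pitman. \emph{Coalescent random forests}. J. Combin. Theory Ser. A 85 (1999), 165--193.

\bibitem{Pittel} B. Pittel. \emph{Normal convergence problem? Two moments and a recurrence may be the clues}. Ann. Appl. Probab. 9 (1999), 1260--1302.

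\bibitem{Riordan} J. Riordan. \emph{The enumeration of trees by height and diameter}. IBM J. Res. Develop. 4 (1960), 473--478.

\bibitem{Szekeres} G. Szekeres. \emph{Distribution of labelled trees by diameter}. In: Combinatorial Mathematics X, Lecture Notes in Math. 1036, Springer (1983), 392--397.

\end{thebibliography}

\end{document}
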